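# Concrete Completeness of Labelled Sequent Calculi for Abstract Separation Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abstract separation logics describe resources through axioms on a composition operation. Hóu, Clouston, Goré and Tiu gave these logics cut-free labelled sequent calculi, each complete for the class of all structures satisfying its axioms. The resulting counter-models need not resemble memory.

We strengthen the conclusion of their completeness theorem. Every such calculus that proves the theorems of propositional abstract separation logic is complete for a class of concrete models, in which a resource is a binary tree share paired with an element of an abelian group. In particular, the calculus for separation algebras with disjointness proves exactly the formulae valid in all families of sets under disjoint union.

Our construction needs only one of partial-determinism and cancellativity. We use it to show that the 64 combinations of the six standard separation properties yield exactly sixteen logics. Finally, we show that no recursively enumerable calculus is complete for finite heaps, where validity is $\Pi^1_1$-complete.

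## 1. Introduction

Separation logic [20] reasons about memory by dividing it into disjoint parts. Its assertion language adds three connectives to classical logic: the separating conjunction $\ast$, its unit $\mathsf{emp}$, and the magic wand $\mathbin{-\!\!\ast}$. In Reynolds's model a *heap* is a finite partial function from locations to values. Two heaps compose, by union, when their domains are disjoint.

Propositional Abstract Separation Logic (PASL) [4] replaces heaps by a commutative, possibly non-deterministic monoid with two properties:

- **Partial-determinism (P).** A composition has at most one result.
- **Cancellativity (C).** A whole and one part determine the other part.

Dockins, Hobor and Appel [9] proposed four more:

- **Indivisible unit (IU).** The empty resource has no non-empty part.
- **Disjointness (D).** Only the empty resource composes with itself.
- **Splittability (S).** Each non-empty resource divides into two non-empty parts.
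- **Cross-split (CS).** Any two divisions of a resource have a common refinement.

Hóu, Clouston, Goré and Tiu [14] turn every finite set of *frame axioms*, a format covering all six properties, into a sound and cut-free complete labelled sequent calculus. Docherty and Pym [8] extend the format to all coherent axioms. In both cases completeness is abstract: an unprovable formula fails in some structure satisfying the axioms. This leaves open whether the calculi capture all the laws of resources that really are combined by disjoint union. An axiomatisation does not give a finite calculus for these laws, because the algebras of sets under disjoint union are not finitely axiomatisable [13].

This paper keeps the calculi and shrinks the class of counter-models. Our results are:

- **Concrete completeness** (Theorem 3.9). A calculus of [14] extending Boolean BI is complete for a class of models built from the tree shares of [9] exactly when it proves the theorems of PASL. For combinations of the six properties, this class can be taken to consist of all models on the appropriate concrete frames.
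- **A finite calculus for disjoint union** (Corollary 3.10). The rules for C and IU suffice for all laws of families of sets, or of possibly infinite heaps.
- **A classification** (Theorem 4.5). The six properties generate sixteen logics, ordered as a four-dimensional cube. It was known that C adds nothing to P [18]. We show that P adds nothing to C, and that CS always adds theorems.
- **A limit** (Theorem 5.1). With finite heaps, no effective calculus can be complete.

Section 2 fixes the semantics and the calculi. Section 3 constructs the counter-models. Section 4 compares the logics, Section 5 treats finite heaps, and Section 6 discusses related work.

## 2. Labelled sequent calculi for separation theories

### 2.1 Propositional abstract separation logic

Formulae are built from countably many variables using the classical connectives, $\mathsf{emp}$, $\ast$ and $\mathbin{-\!\!\ast}$.

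**Definition 2.1.** Let $R\subseteq H^3$ and $\epsilon\in H$. Write $x\circ y=\{z\mid R(x,y,z)\}$. Extend $\circ$ to subsets of $H$ by taking unions, and identify a world with its singleton. The triple $(H,R,\epsilon)$ is a *frame* if $\circ$ is commutative and associative with unit $\epsilon$. We call $x$ a *part* of $z$ if $z\in x\circ y$ for some $y$.

A *model* adds a valuation $\nu$, assigning a set of worlds to each variable. Classical connectives are evaluated pointwise, and:

- $z\Vdash\mathsf{emp}$ iff $z=\epsilon$;
- $z\Vdash A\ast B$ iff $z\in x\circ y$ for some $x\Vdash A$ and $y\Vdash B$;
- $x\Vdash A\mathbin{-\!\!\ast}B$ iff $z\Vdash B$ whenever $z\in x\circ y$ and $y\Vdash A$.

A formula is *valid* in a frame if it holds at every world under every valuation. The formula
$$\Box A:=\top\ast(\mathsf{emp}\wedge(\top\mathbin{-\!\!\ast}A))$$
holds at a world exactly when $A$ holds at all worlds.

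The six properties are as follows.

| Property | Condition |
|---|---|
| P | $x\circ y$ has at most one element |
| C | if $z\in x\circ y$ and $z\in x\circ y'$, then $y=y'$ |
| IU | if $\epsilon\in x\circ y$, then $x=\epsilon$ |
| D | if $x\circ x\ne\emptyset$, then $x=\epsilon$ |
| S | if $z\neq\epsilon$, then $z\in x\circ y$ for some $x,y\ne\epsilon$ |
| CS | if $z\in x\circ y$ and $z\in u\circ v$, there are $p,q,s,t$ with $x\in p\circ q$, $y\in s\circ t$, $u\in p\circ s$, $v\in q\circ t$ |

A *separation theory* $T$ is a set of these properties, and $L(T)$ is the set of formulae valid in all frames satisfying $T$. A *separation algebra* is a frame satisfying P and C, and PASL is $L(\{\mathrm P,\mathrm C\})$.

**Definition 2.2.** A map $f:N\to M$ between frames is a *bounded morphism* if:

- **(B1)** $f(a)=\epsilon$ iff $a=\epsilon$;
- **(B2)** $c\in a\circ b$ implies $f(c)\in f(a)\circ f(b)$;
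- **(B3)** if $f(c)\in x\circ y$, then $c\in a\circ b$ for some $a,b$ with $f(a)=x$ and $f(b)=y$;
- **(B4)** if $z\in f(a)\circ y$, then $c\in a\circ b$ for some $b,c$ with $f(b)=y$ and $f(c)=z$.

The next lemma is standard [1, 3].

**Lemma 2.3.** *A bounded morphism $f:N\to M$ is surjective. Given a valuation $\nu$ on $M$, give $N$ the valuation $p\mapsto f^{-1}(\nu(p))$. Then $a\Vdash A$ iff $f(a)\Vdash A$, for all $a$ and $A$.*

*Proof.* For surjectivity, take $a=\epsilon$ in (B4). The rest is an induction on $A$, using (B1) for $\mathsf{emp}$, (B2) and (B3) for $\ast$, and (B2) and (B4) for $\mathbin{-\!\!\ast}$. ∎

Call a property *stable* if it passes from $M$ to $N$ whenever there is a bounded morphism $N\to M$. By (B1)–(B3), IU and S are stable.

### 2.2 The calculi $\mathrm{LS}_{Fr}$

A *frame axiom* is a sentence $\forall\bar x(\varphi\Rightarrow\exists\bar y\,\psi)$, where $\varphi$ and $\psi$ are conjunctions of equalities, inequalities and $R$-atoms. In $\varphi$, no variable may occur twice among the inequalities and $R$-atoms, and $\epsilon$ may occur in no $R$-atom. The conditions of Definition 2.1 and the six properties can all be written in this form [14].

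Throughout, $Fr$ is a finite set of frame axioms that includes those of Definition 2.1. The calculus $\mathrm{LS}_{Fr}$ consists of the core rules of [14] and one structural rule for each axiom. Read upwards, this rule adds $\psi$, with fresh labels for $\bar y$, to a sequent in which $\varphi$ is available. We write $\mathrm{LS}_T$ for the calculus of a separation theory $T$.

A formula $F$ is *provable* if $\vdash w:F$ has a cut-free derivation, where $w$ is a label variable. We need only the following fact about these calculi.

**Theorem 2.4** ([14, Sections 2 and 3]). *A formula is provable in $\mathrm{LS}_{Fr}$ iff it is valid in every frame satisfying $Fr$.*

Forcing has a first-order translation, so the compactness and Löwenheim–Skolem theorems apply. In particular, a counter-model can always be replaced by a countable one with the same first-order properties.

### 2.3 Share frames

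Let $\Omega=\{0,1\}^{\mathbb N}$. A *share* is a subset of $\Omega$ whose membership depends on finitely many coordinates. Shares are the binary tree shares of [9], with each tree read as a decision tree. We write $u\sqcup v$ for the union of disjoint sets.

**Definition 2.5.** A *share algebra* is a set $K$ of shares that contains $\emptyset$, contains $u\sqcup v$ for all disjoint $u,v\in K$, and contains $v\setminus u$ for all $u\subseteq v$ in $K$. It is *local* if $u\cap v\in K$ whenever $u,v\in K$ are contained in a common member of $K$.

A *share frame* is a product $G\times K$, where $G$ is an abelian group and $K$ is a share algebra. Its unit is $(\epsilon,\emptyset)$. Composition is given by $(g,u)\circ(h,v)=(gh,u\sqcup v)$, and is undefined when $u\cap v\neq\emptyset$.

Every share frame is a separation algebra. It satisfies IU iff it satisfies D, and both hold exactly when $G$ is trivial.

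If $K$ is local, then $G\times K$ satisfies CS. In $K$, two divisions are refined by their four intersections. In $G$, an equation $xy=uv$ is refined by $(p,q,s,t)=(x,\epsilon,x^{-1}u,v)$.

## 3. Counter-model construction over shares

We will unravel an abstract counter-model into a share frame. The construction needs the following common weakening of P and C.

**Definition 3.1.** A frame is *rigid* if, for all worlds $x_1,\dots,x_m,y_1,\dots,y_n,z$, at most one $w$ satisfies
$$w\in x_1\circ\dots\circ x_m\qquad\text{and}\qquad z\in w\circ y_1\circ\dots\circ y_n .$$
A separation theory is *rigid* if it contains P, or C, or both D and CS.

Rigidity of a frame is expressed by a set of first-order sentences.

**Lemma 3.2.** *Each of P and C implies rigidity. D implies IU. D and CS together imply C. Hence every frame satisfying a rigid theory is rigid.*

*Proof.* Under P, the first condition on $w$ determines it. Under C the second does, by cancelling $y_n,\dots,y_1$ in turn.

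If $\epsilon\in x\circ y$, then $\epsilon\in x\circ x\circ y\circ y$. So $x\circ x\ne\emptyset$, and D gives $x=\epsilon$.

Assume D and CS, and let $z\in x\circ y$ and $z\in x\circ y'$. Choose $p,q,s,t$ with $x\in p\circ q$, $y\in s\circ t$, $x\in p\circ s$ and $y'\in q\circ t$. Then $z\in p\circ q\circ q\circ t$ and $z\in p\circ s\circ s\circ t$. By D we have $q=s=\epsilon$, so $y=t=y'$. ∎

Fix a rigid frame $M=(H,R,\epsilon)$, and let $G$ be the set of parts of $\epsilon$.

**Lemma 3.3.** *For $g\in G$ and $x\in H$, the set $g\circ x$ has exactly one element, written $g\cdot x$. This operation makes $G$ an abelian group acting on $H$. Moreover:*

1. *if $z\in x\circ y$ and $z\in G$, then $x,y\in G$;*
2. *if $z\in x\circ y$ and $g,h\in G$, then $(gh)\cdot z\in(g\cdot x)\circ(h\cdot y)$.*

*Proof.* Let $\epsilon\in g\circ g'$ and $k\in g\circ g'$. Both $w=\epsilon$ and $w=k$ satisfy $w\in g\circ g'$ and $k\in w\circ g\circ g'$. By rigidity $k=\epsilon$, so $g\circ g'=\{\epsilon\}$.

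It follows that $g'\circ(g\circ x)=\{x\}$. Choose $z\in g\circ x$ with $x\in g'\circ z$. Then $g\circ x\subseteq g\circ g'\circ z=\{z\}$, as required.

Claim 1 holds because a part of a part is a part. The group laws, the action laws and claim 2 follow from associativity and commutativity. ∎

We build the share algebra through finite approximations.

**Definition 3.4.** A *stage* $(K,\mu)$ consists of a finite share algebra $K$ with $\bigcup K\ne\Omega$ and a map $\mu:K\to H$ such that:

- **(M1)** $\mu(u\sqcup v)\in\mu(u)\circ\mu(v)$ for all disjoint $u,v\in K$;
- **(M2)** $\mu(\emptyset)=\epsilon$, and $\mu(u)\notin G$ for $u\ne\emptyset$.

An *extension* of a stage is a stage that enlarges $K$ and extends $\mu$. We keep the name $\mu$ for the extended map. An *atom* of $K$ is a minimal non-empty member.

Given a stage, choose a coordinate $n$ on which no member of $K$ depends, and let $B=\{\omega\in\Omega\mid\omega_n=1\}$. Then:

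> **(†)** Every non-empty Boolean combination of members of $K$ meets both $B$ and $\Omega\setminus B$.

The next two lemmas supply witnesses for the magic wand and the separating conjunction.

**Lemma 3.5 (Extension).** *Let $(K,\mu)$ be a stage, $c\in K$, $y\notin G$ and $z\in\mu(c)\circ y$. Some extension $(K',\mu)$ contains a share $a$ disjoint from $c$ with $\mu(a)=y$ and $\mu(c\sqcup a)=z$. If $K$ is local, so is $K'$.*

*Proof.* Put
$$a=B\setminus c,\qquad K'=K\cup\{u\sqcup a\mid u\in K,\ u\subseteq c\}.$$
Since $\bigcup K\neq\Omega$, (†) shows that $a$ is contained in no member of $K$ and that $\bigcup K'\ne\Omega$. For $u,v\in K$ with $u\subseteq c$, it also gives
$$v\cap a=\emptyset\iff v\subseteq c,\qquad\qquad v\subseteq u\sqcup a\iff v\subseteq u .$$

Thus a disjoint pair involving a new set has the form $(v,\,u\sqcup a)$, where $u,v\in K$ are disjoint subsets of $c$. Its union lies in $K'$. The required differences involving new sets are $(u\sqcup a)\setminus v=(u\setminus v)\sqcup a$ and $(u\sqcup a)\setminus(v\sqcup a)=u\setminus v$, for $v\subseteq u$. So $K'$ is a share algebra.

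The members of $K'$ contained in $d\in K$ all lie in $K$. Those contained in a new set $d\sqcup a$ are the sets $u$ and $u\sqcup a$ with $u\in K$ and $u\subseteq d$. Hence locality is preserved.

For $u\in K$ with $u\subseteq c$, we have $z\in\mu(u)\circ y\circ\mu(c\setminus u)$. By rigidity there is exactly one $w$ with
$$w\in\mu(u)\circ y\qquad\text{and}\qquad z\in w\circ\mu(c\setminus u).$$
Let $\mu(u\sqcup a)$ be this $w$. Then $\mu(a)=y$ and $\mu(c\sqcup a)=z$, and (M2) holds by Lemma 3.3(1).

For (M1), take a disjoint pair $(v,\,u\sqcup a)$ and put $r=c\setminus(u\sqcup v)$. Then
$$z\in\mu(u\sqcup a)\circ\mu(v\sqcup r)\subseteq\mu(u\sqcup a)\circ\mu(v)\circ\mu(r).$$
Choose $w\in\mu(u\sqcup a)\circ\mu(v)$ with $z\in w\circ\mu(r)$. Both $w$ and $\mu(u\sqcup v\sqcup a)$ lie in $\mu(u)\circ\mu(v)\circ y$, and both compose with $\mu(r)$ to give $z$. By rigidity they are equal. ∎

**Lemma 3.6 (Splitting).** *Let $(K,\mu)$ be a stage, $c\in K$, $x,y\notin G$ and $\mu(c)\in x\circ y$. Some extension $(K',\mu)$ contains shares $a,b$ with $c=a\sqcup b$, $\mu(a)=x$ and $\mu(b)=y$. Every atom of $K$ other than $c$ remains an atom. If $K$ is local and $c$ is an atom, then $K'$ is local.*

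*Proof.* By Lemma 3.3(1), $c\ne\emptyset$. Let $K_c$ be the set of members of $K$ disjoint from $c$, and put
$$a=c\cap B,\qquad b=c\setminus B,\qquad K'=K\cup\{u\sqcup a,\ u\sqcup b\mid u\in K_c\}.$$
Then $\bigcup K'=\bigcup K$. By (†), the added sets are distinct and lie outside $K$. For $v\in K$ and $u\in K_c$, (†) also gives
$$v\cap a=\emptyset\iff v\in K_c,\qquad a\subseteq v\iff c\subseteq v,\qquad v\subseteq u\sqcup a\iff v\subseteq u,$$
and likewise for $b$.

Up to symmetry, the disjoint pairs involving new sets are $(v,\,u\sqcup a)$ and $(u\sqcup a,\,v\sqcup b)$, for disjoint $u,v\in K_c$. Their unions lie in $K'$. Up to symmetry, the required new differences are:

- $(u\sqcup a)\setminus v=(u\setminus v)\sqcup a$, for $v\subseteq u$;
- $(u\sqcup a)\setminus(v\sqcup a)=u\setminus v$, for $v\subseteq u$;
- $v\setminus(u\sqcup a)=(v\setminus(u\sqcup c))\sqcup b$, for $u\sqcup c\subseteq v$.

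So $K'$ is a share algebra. A member of $K$ that contains a new set contains $c$, which proves the claim about atoms.

Suppose $K$ is local and $c$ is an atom. Every member of $K'$ is contained in some $d\in K$, so it suffices to check that the members of $K'$ inside such a $d$ are closed under intersection. If $c\not\subseteq d$, they all lie in $K$. If $c\subseteq d$, locality shows that each member of $K$ inside $d$ either contains $c$ or is disjoint from it. The members of $K'$ inside $d$ are then the sets $u\sqcup e$ with $u\in K_c$, $u\subseteq d$ and $e\in\{\emptyset,a,b,c\}$. These are closed under intersection.

For $u\in K_c$ we have $\mu(u\sqcup c)\in\mu(u)\circ x\circ y$. By rigidity, the following conditions define $\mu$ on the new sets:
$$\begin{aligned}
\mu(u\sqcup a)&\in\mu(u)\circ x, &\qquad \mu(u\sqcup c)&\in\mu(u\sqcup a)\circ y,\\
\mu(u\sqcup b)&\in\mu(u)\circ y, &\qquad \mu(u\sqcup c)&\in\mu(u\sqcup b)\circ x.
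\end{aligned}$$
Then $\mu(a)=x$ and $\mu(b)=y$, and (M2) holds by Lemma 3.3(1).

For (M1), let $u,v\in K_c$ be disjoint and put $z=\mu(u\sqcup v\sqcup c)$. Then
$$z\in\mu(v)\circ\mu(u\sqcup c)\subseteq\mu(v)\circ\mu(u\sqcup a)\circ y .$$
We bracket this product in two ways.

- *The pair $(v,\,u\sqcup a)$.* Choose $w\in\mu(v)\circ\mu(u\sqcup a)$ with $z\in w\circ y$. Both $w$ and $\mu(u\sqcup v\sqcup a)$ lie in $\mu(u)\circ\mu(v)\circ x$, and both compose with $y$ to give $z$. By rigidity they are equal.
- *The pair $(u\sqcup a,\,v\sqcup b)$.* Choose $w\in\mu(v)\circ y$ with $z\in w\circ\mu(u\sqcup a)$. Then $z\in w\circ\mu(u)\circ x$. We also have $\mu(v\sqcup b)\in\mu(v)\circ y$ and
$$z\in\mu(v\sqcup c)\circ\mu(u)\subseteq\mu(v\sqcup b)\circ\mu(u)\circ x .$$
By rigidity $w=\mu(v\sqcup b)$. Hence $z\in\mu(u\sqcup a)\circ\mu(v\sqcup b)$. ∎

Splitting an arbitrary share can destroy locality. When $M$ satisfies CS, we avoid this by splitting only atoms.

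**Lemma 3.7 (Decomposition).** *Let $(K,\mu)$ be a stage, $c\in K$ and $\mu(c)\in x\circ y$. There are an extension $(K',\mu)$, shares $a,b\in K'$ and $g\in G$ with*
$$c=a\sqcup b,\qquad x=g\cdot\mu(a),\qquad y=g^{-1}\cdot\mu(b).$$
*If $M$ satisfies CS and $K$ is local, then $K'$ can be chosen local.*

*Proof.* If $x\in G$, keep $K$ and take $(a,b,g)=(\emptyset,c,x)$. If $y\in G$, keep $K$ and take $(a,b,g)=(c,\emptyset,y^{-1})$. Otherwise use Lemma 3.6, with $g=\epsilon$.

Now assume CS and locality. Since $K$ is finite and closed under differences of nested sets, $c$ is a disjoint union of $k$ atoms for some $k$. We use induction on $k$, for all local stages at once. For $k\le1$, the construction just given preserves locality and all atoms other than $c$.

For $k>1$, write $c=c_1\sqcup c_2$, where $c_1$ is one of the $k$ atoms. Apply CS to $\mu(c)\in x\circ y$ and $\mu(c)\in\mu(c_1)\circ\mu(c_2)$. This gives worlds with
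$$x\in x_1\circ x_2,\qquad y\in y_1\circ y_2,\qquad \mu(c_i)\in x_i\circ y_i\quad(i=1,2).$$
Apply the case $k=1$ to $c_1$. In the resulting stage, $c_2$ is still a disjoint union of $k-1$ atoms, so the induction hypothesis applies to it. We obtain a local extension in which
$$c_i=a_i\sqcup b_i,\qquad x_i=g_i\cdot\mu(a_i),\qquad y_i=g_i^{-1}\cdot\mu(b_i).$$

Put $a=a_1\sqcup a_2$, $b=b_1\sqcup b_2$ and $g=g_1g_2$. Let $x'=g\cdot\mu(a)$ and $y'=g^{-1}\cdot\mu(b)$. By (M1) and Lemma 3.3(2),
$$x'\in x_1\circ x_2,\qquad y'\in y_1\circ y_2,\qquad \mu(c)\in x'\circ y'.$$
So both $w=x$ and $w=x'$ satisfy $w\in x_1\circ x_2$ and $\mu(c)\in w\circ y_1\circ y_2$. Rigidity gives $x'=x$, and symmetrically $y'=y$. ∎

We now apply these steps under a fair schedule and pass to the limit.

**Lemma 3.8 (Covering).** *Let $M$ be a countable rigid frame, and let $G$ be its group of parts of $\epsilon$. There are a share algebra $K$ and a bounded morphism $f:G\times K\to M$. If $M$ satisfies CS, then $K$ can be chosen local.*

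*Proof.* There are countably many *tasks* $(0,c,x,y)$ and $(1,c,y,z)$, where $c$ is a share and $x,y,z\in H$. List them so that each occurs infinitely often.

Start from the stage with $K=\{\emptyset\}$. At a task $(0,c,x,y)$, apply Lemma 3.7 if its hypotheses hold. At a task $(1,c,y,z)$, apply Lemma 3.5 if its hypotheses hold. Otherwise keep the current stage. If $M$ satisfies CS, keep every stage local.

Let $(K,\mu)$ be the union of the stages. Then $K$ is a share algebra, it is local if all stages are, and (M1) and (M2) hold. Each task whose hypotheses hold in the limit was carried out at some stage. Define
$$f(g,u)=g\cdot\mu(u).$$

*(B1).* We have $f(g,u)=\epsilon$ iff $\mu(u)=g^{-1}$. By (M2), this holds iff $u=\emptyset$ and $g=\epsilon$.

*(B2).* This follows from (M1) and Lemma 3.3(2).

*(B3).* Suppose $f(h,c)\in x\circ y$. Then $\mu(c)\in(h^{-1}\cdot x)\circ y$. The corresponding task gives $c=a\sqcup b$ and $g\in G$ with $h^{-1}\cdot x=g\cdot\mu(a)$ and $y=g^{-1}\cdot\mu(b)$. The worlds $(hg,a)$ and $(g^{-1},b)$ compose to $(h,c)$ and map to $x$ and $y$.

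*(B4).* Suppose $z\in f(h,c)\circ y$. If $y\in G$, use the worlds $(y,\emptyset)$ and $(hy,c)$. Otherwise, since $h^{-1}\cdot z\in\mu(c)\circ y$, the corresponding task gives $a$ disjoint from $c$ with $\mu(a)=y$ and $\mu(c\sqcup a)=h^{-1}\cdot z$. Use $(\epsilon,a)$ and $(h,c\sqcup a)$. ∎

We can now state the strengthened completeness theorem. A calculus is *sound and complete for a class of models* if it proves exactly the formulae true at all worlds of those models.

**Theorem 3.9 (Concrete completeness).** *Let $Fr$ be a finite set of frame axioms that includes those of Definition 2.1.*

1. *$\mathrm{LS}_{Fr}$ is sound and complete for some class of models on share frames iff it proves every formula of PASL. This holds whenever all frames satisfying $Fr$ are rigid, and in particular when $Fr$ contains P or C.*
2. *Suppose the remaining axioms of $Fr$ are those of a rigid separation theory, together with any stable axioms. Then a formula is provable in $\mathrm{LS}_{Fr}$ iff it is valid in every share frame satisfying $Fr$.*

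*Proof.* (1) Share frames are separation algebras. So a calculus complete for a class of models on them proves every formula of PASL.

Conversely, let $\Lambda$ be the set of provable formulae, and suppose $\Lambda$ contains PASL. Let $\mathcal K$ be the class of models on share frames in which all of $\Lambda$ is true at every world. Soundness for $\mathcal K$ is immediate.

Let $F\notin\Lambda$. We claim that $\{\neg F\}\cup\{\Box A\mid A\in\Lambda\}$ is satisfiable in a separation algebra. If not, compactness gives $A_1,\dots,A_n\in\Lambda$ such that
$$\Box A_1\wedge\dots\wedge\Box A_n\to F$$
belongs to PASL, and hence to $\Lambda$. By Theorem 2.4, this implication and all the $A_i$ are valid in the frames satisfying $Fr$. Then so is $F$, which gives the contradiction $F\in\Lambda$.

Take a countable model witnessing the claim. It is rigid by Lemma 3.2. Lemmas 3.8 and 2.3 turn it into a member of $\mathcal K$ refuting $F$.

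Finally, suppose all frames satisfying $Fr$ are rigid. An unprovable formula then fails in a countable rigid frame, and hence in a share frame. It therefore does not belong to PASL.

(2) Soundness follows from Theorem 2.4. An unprovable $F$ fails in a countable frame $M$ satisfying $Fr$, and $M$ is rigid by Lemma 3.2. By Lemmas 3.8 and 2.3, $F$ fails in a share frame $G\times K$ with a bounded morphism to $M$.

It remains to check that $G\times K$ satisfies $Fr$. It satisfies P and C. If $M$ satisfies IU or D, then $G$ is trivial, so $G\times K$ satisfies both. If $M$ satisfies CS, we choose $K$ local. The property S and the other stable axioms pass to $G\times K$ by stability. ∎

In part 1 the class of models may restrict the valuations. In part 2 all valuations are allowed.

**Corollary 3.10 (Completeness for disjoint union).** *The following are equivalent for a formula $F$.*

1. *$F$ is provable in $\mathrm{LS}_{\{\mathrm P,\mathrm C,\mathrm D\}}$.*
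2. *$F$ is provable in $\mathrm{LS}_{\{\mathrm C,\mathrm{IU}\}}$.*
3. *$F$ is valid in every share algebra.*
4. *$F$ is valid in every family of sets that contains $\emptyset$ and is closed under disjoint union.*
5. *$F$ is valid in every family of possibly infinite heaps that contains the empty heap and is closed under heap composition.*

*Proof.* The share frames satisfying either theory are exactly those with trivial group. So 1, 2 and 3 are equivalent by Theorem 3.9(2). The families in 4 and 5 satisfy P, C and D, so 1 implies 4 and 5. Clearly 4 implies 3.

For 5 implies 3, identify a location $n\in\mathbb N$ with its sequence of binary digits, least significant first and padded with zeros. Send a share $u$ to the heap with domain $\{n\mid n\in u\}$ and a fixed constant value. Every non-empty share contains such a sequence. So this map is injective, preserves and reflects disjointness, and preserves unions. Each share algebra is therefore isomorphic to a family as in 5. ∎

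## 4. The logics of the separation theories

We now determine which structural rules affect provability. For each of IU, S, CS and P, we give a formula valid under that property alone, and a frame that has the other three properties and refutes it.

### 4.1 Indivisible unit and disjointness

Put $O:=\mathsf{emp}\wedge(\neg\mathsf{emp}\ast\top)$. The formula $\Phi_{\mathrm{IU}}:=\neg O$ is valid under IU. It fails in the group $\mathbb Z/3$, which satisfies P, S and CS.

Outside the rigid theories, disjointness can be reduced to indivisible unit as follows.

**Proposition 4.1.** $L(\{\mathrm D\})=L(\{\mathrm{IU}\})$ *and* $L(\{\mathrm D,\mathrm S\})=L(\{\mathrm{IU},\mathrm S\})$.

*Proof.* D implies IU, and S is stable. So it suffices, given $M$ satisfying IU, to find a bounded morphism $N\to M$ where $N$ satisfies D.

Let $K$ be the set of shares that omit the all-zero sequence. Each non-empty member of $K$ splits into two non-empty members, and each member is disjoint from some non-empty member. The worlds of $N$ are the pairs $(x,u)\in H\times K$ such that $x=\epsilon$ iff $u=\emptyset$. Put
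$$(z,w)\in(x,u)\circ(y,v)\iff z\in x\circ y\ \text{ and }\ w=u\sqcup v .$$

By IU, if $(x,u)$ and $(y,v)$ are worlds with $u\cap v=\emptyset$, and $z\in x\circ y$, then $(z,u\sqcup v)$ is a world. Hence $N$ inherits associativity from $M$. Commutativity, the unit law and D are immediate.

The first projection satisfies (B1) and (B2). For (B3), suppose $(z,w)$ is a world and $z\in x\circ y$. If $x$ or $y$ is $\epsilon$, give all of $w$ to the other factor. Otherwise $z\neq\epsilon$ by IU, and we split $w$ into two non-empty shares. For (B4), pair $y$ with $\emptyset$ if $y=\epsilon$, and otherwise with a non-empty member of $K$ disjoint from the given share. ∎

### 4.2 Splittability

The formula $\Phi_{\mathrm S}:=\neg\mathsf{emp}\to(\neg\mathsf{emp}\ast\neg\mathsf{emp})$ of [3] is valid under S. It fails in any two-element share algebra, and such an algebra satisfies P, IU and CS.

### 4.3 Cross-split

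Hóu et al. report knowing no propositional theorem that needs cross-split [14, Section 6]. The Riesz decomposition property provides one. Write $\blacksquare A:=\neg(\neg A\ast\top)$, which says that every part of the current world satisfies $A$.

**Proposition 4.2.** *The formula*
$$\Phi_{\mathrm{CS}}:=(\blacksquare p\ast\blacksquare q)\to\blacksquare(p\ast q)$$
*is valid under CS. It fails in a frame satisfying P, IU and S.*

*Proof.* Let $z\in x\circ y$ with $x\Vdash\blacksquare p$ and $y\Vdash\blacksquare q$. By CS, each part of $z$ lies in $x'\circ y'$ for some part $x'$ of $x$ and some part $y'$ of $y$. It therefore satisfies $p\ast q$.

For the counter-model, take the lattice $\{0,a,b,c,1\}$ with $a,b,c$ pairwise incomparable, and let composition be join. It satisfies P and IU, and it satisfies S because $x=x\vee x$. Put $\nu(p)=\{0,a\}$ and $\nu(q)=\{0,b\}$. Then $1=a\vee b$ satisfies the antecedent, but its part $c$ does not satisfy $p\ast q$. ∎

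### 4.4 Partial-determinism and cancellativity

The formula used in [17] to detect partial-determinism concerns invertible worlds, and it is valid under IU. We need one that still detects P in the presence of IU, S and CS. We borrow Monk's use of Ramsey's theorem in algebraic logic [19].

Let
$$Q_1:=\neg\mathsf{emp}\wedge q,\qquad Q_2:=\neg\mathsf{emp}\wedge\neg q\wedge r,\qquad Q_3:=\neg\mathsf{emp}\wedge\neg q\wedge\neg r.$$
Writing $A^{16}$ for the $\ast$-product of sixteen copies of $A$, put
$$\Phi_{\mathrm P}:=(\neg\mathsf{emp})^{16}\to\top\ast\Bigl(O\vee\bigvee_{m=1}^3\bigl(Q_m\wedge(Q_m\ast Q_m)\bigr)\Bigr).$$

**Proposition 4.3.** *$\Phi_{\mathrm P}$ is valid under P.*

*Proof.* Let $z=x_1\circ\dots\circ x_{16}$, with every $x_i\ne\epsilon$. For $0\le i<j\le16$, the product $x_{ij}=x_{i+1}\circ\dots\circ x_j$ is a single world and a part of $z$. If some $x_{ij}$ is $\epsilon$, it satisfies $O$, and we are done.

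Otherwise each $x_{ij}$ satisfies exactly one $Q_m$. This colours the edges of the complete graph on 17 vertices with three colours. Every such colouring has a monochromatic triangle $i<j<k$ [11]. Since $x_{ik}=x_{ij}\circ x_{jk}$, the world $x_{ik}$ satisfies $Q_m\wedge(Q_m\ast Q_m)$ for some $m$. ∎

**Proposition 4.4.** *$\Phi_{\mathrm P}$ fails in a frame satisfying IU, S and CS.*

*Proof.* Take $H=\{\epsilon,1,2,3\}$ with unit $\epsilon$. For $i,j\in\{1,2,3\}$ put
$$i\circ j=\{1,2,3\}\quad(i\ne j),\qquad\qquad i\circ i=\{1,2,3\}\setminus\{i\}.$$
Each $i\circ j$ contains an element different from any given $k$. So every product of three non-unit worlds is $\{1,2,3\}$, under either bracketing, and $H$ is a frame. The properties IU and S are clear.

For CS, let $z\in x\circ y$ and $z\in u\circ v$. If $x=\epsilon$, take $(p,q,s,t)=(\epsilon,\epsilon,u,v)$. The cases where $y$, $u$ or $v$ is $\epsilon$ are symmetric. Otherwise take $(p,q,s,t)=(1,2,2,1)$.

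Put $\nu(q)=\{1\}$ and $\nu(r)=\{2\}$, so that $Q_m$ holds exactly at $m$. The antecedent of $\Phi_{\mathrm P}$ holds at $1$. The consequent holds nowhere, because IU holds and $m\notin m\circ m$. ∎

### 4.5 The sixteen logics

For a separation theory $T$, define $\sigma(T)\subseteq\{\mathrm P,\mathrm{IU},\mathrm S,\mathrm{CS}\}$ as follows:

- $\mathrm P\in\sigma(T)$ iff $T$ is rigid;
- $\mathrm{IU}\in\sigma(T)$ iff $T$ contains IU or D;
- each of S and CS belongs to $\sigma(T)$ iff it belongs to $T$.

**Theorem 4.5.** *For all separation theories $T$ and $T'$,*
$$L(T)\subseteq L(T')\iff\sigma(T)\subseteq\sigma(T').$$
*Hence the 64 calculi $\mathrm{LS}_T$ have exactly sixteen distinct sets of theorems.*

*Proof.* We first show $L(T)=L(\sigma(T))$. If $T$ is rigid, so is $\sigma(T)$, and the two theories are satisfied by the same share frames. The equality follows from Theorems 3.9(2) and 2.4. If $T$ is not rigid and omits D, then $\sigma(T)=T$. If $T$ is not rigid and contains D, then it omits P, C and CS, so Lemma 3.2 and Proposition 4.1 give the equality.

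The implication from right to left follows. For the converse, suppose $X\in\sigma(T)\setminus\sigma(T')$. Then $\Phi_X\in L(T)$. Sections 4.1–4.4 refute $\Phi_X$ in a frame with the other three properties. That frame satisfies $\sigma(T')$, so $\Phi_X\notin L(T')$.

All sixteen values of $\sigma$ occur, since $\sigma(T)=T$ for $T\subseteq\{\mathrm P,\mathrm{IU},\mathrm S,\mathrm{CS}\}$. ∎

For example, $\mathrm{LS}_{\{\mathrm C\}}$ is complete for PASL, and $\mathrm{LS}_{\{\mathrm D,\mathrm{CS}\}}$ is complete for $L(\{\mathrm P,\mathrm C,\mathrm{IU},\mathrm D,\mathrm{CS}\})$. Neither calculus has a rule for partial-determinism.

**Corollary 4.6.** *$\mathrm{LS}_T$ is sound and complete for a class of share frames iff $T$ is one of the 52 rigid theories.*

*Proof.* One direction is Theorem 3.9(2). If $T$ is not rigid, then $\Phi_{\mathrm P}$ is unprovable in $\mathrm{LS}_T$, although it is valid in every share frame. The non-rigid theories are the twelve subsets of $\{\mathrm{IU},\mathrm D,\mathrm S,\mathrm{CS}\}$ that do not contain both D and CS. ∎

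## 5. Finite heaps

The heaps in Corollary 3.10 may be infinite. We show that this is unavoidable, whatever effective rules are added.

The *heap model* is the frame of all finite heaps over an infinite set of locations and a non-empty set of values. Call a frame *well-founded* if it has no infinite sequence $z_0,z_1,\dots$ with $z_n\in z_{n+1}\circ x_n$ and $x_n\neq\epsilon$ for all $n$. Every frame consisting of finite heaps under heap composition is well-founded.

We use a theorem of Harel [12]. Given a finite set $W$ of Wang tiles and $t_0\in W$, call a tiling $\tau:\mathbb N^2\to W$ *recurring* if $\tau(i,0)=t_0$ for infinitely many $i$. The existence of a recurring tiling is a $\Sigma^1_1$-complete problem.

**Theorem 5.1.** *Let $\mathcal C$ be a class of well-founded frames that satisfy P, and suppose $\mathcal C$ contains the heap model. Then validity in $\mathcal C$ is $\Pi^1_1$-hard. Validity in the heap model with locations and values in $\mathbb N$ is $\Pi^1_1$-complete.*

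*Proof.* Use one variable for each tile, and four further variables $a,b,r,s$. Let $\mathrm{right}(t)$ and $\mathrm{up}(t)$ be the disjunctions of the tiles that may stand to the right of $t$ and above $t$, respectively. Let $\Psi$ be the conjunction of:

1. the formula saying that exactly one tile variable holds;
2. $(t\ast a)\to\mathrm{right}(t)$ and $(t\ast b)\to\mathrm{up}(t)$, for each $t\in W$;
3. $\mathsf{emp}\to(r\wedge s)$, $\ (r\ast r)\to r$, and $(s\ast b)\to s$;
4. $r\to\bigl(\mathsf{emp}\vee(r\ast(a\wedge\neg\mathsf{emp}))\bigr)$;
5. $\neg(b\mathbin{-\!\!\ast}\bot)$;
6. $\neg\bigl((r\wedge\neg\mathsf{emp})\mathbin{-\!\!\ast}((r\wedge\neg t_0)\ast s)\bigr)$.

We show that $\Box\Psi$ is satisfiable in $\mathcal C$ iff a recurring tiling exists.

*From a tiling to a model.* Let $\tau$ be recurring. Partition the locations into infinite sets $L_a$ and $L_b$. Let $r$ and $s$ hold of the heaps with domain inside $L_a$ and $L_b$, respectively. Let $a$ and $b$ hold of the single-cell heaps among these. Give the tile $\tau(i,j)$ to each heap with $i$ cells in $L_a$ and $j$ cells in $L_b$.

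Conditions 1–5 hold everywhere. For 6, add one or more cells in $L_a$ until their number $i$ satisfies $\tau(i,0)=t_0$. The resulting heap has only one division into an $r$-heap and an $s$-heap, and its $r$-part satisfies $t_0$.

*From a model to a tiling.* Suppose $\Psi$ holds everywhere in a model on a frame of $\mathcal C$. By P, we may treat $\circ$ as a partial function. By 4 and well-foundedness, each non-unit $r$-world is a non-empty finite product of $a$-worlds.

We construct worlds $A_n\Vdash r$ and $B_n\Vdash s$ with $A_n\circ B_n$ defined, starting from $A_0=B_0=\epsilon$. By 5, choose $b_{n+1}\Vdash b$ that composes with $A_n\circ B_n$. Put $B_{n+1}=B_n\circ b_{n+1}$, which satisfies $s$ by 3. By 6, choose a non-unit $e\Vdash r$ such that $A_n\circ e\circ B_{n+1}$ is defined and does not satisfy $(r\wedge\neg t_0)\ast s$. Put $A_{n+1}=A_n\circ e$. This world satisfies $r$ by 3, so it must satisfy $t_0$.

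Writing each $e$ as a product of $a$-worlds, we obtain a sequence $a_1,a_2,\dots$ with $A_n=a_1\circ\dots\circ a_{k_n}$, where $k_n$ is strictly increasing. Each product
$$h_{ij}=a_1\circ\dots\circ a_i\circ b_1\circ\dots\circ b_j$$
is defined, because $A_n\circ B_n$ is defined for every $n$. Let $\tau(i,j)$ be the tile at $h_{ij}$. By 2 this is a tiling, and $\tau(k_n,0)=t_0$ for all $n\ge1$.

Thus $\neg\Box\Psi$ is valid in $\mathcal C$ iff no recurring tiling exists, which proves hardness. For the upper bound, the heap model over $\mathbb N$ is a computable structure. Validity in it is an arithmetical condition preceded by a universal quantifier over valuations. ∎

**Corollary 5.2.** *No calculus with a recursively enumerable set of theorems is sound and complete for the heap model. The same holds for the class of all families of finite heaps that contain the empty heap and are closed under composition.*

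## 6. Related work

The calculi and their abstract completeness are due to Hóu, Clouston, Goré and Tiu [14]. Other general completeness theorems vary the permitted axioms or the language. Docherty and Pym [8] treat coherent theories. Dyckhoff and Negri [10] reduce arbitrary first-order theories to coherent ones by adding predicates. Brotherston and Villard [3] use a hybrid extension of Boolean BI. Our theorem instead restricts the counter-models. The proof of Theorem 3.9(1) uses only soundness and completeness for a first-order definable class of frames, so it also applies to other calculi with that property.

The closest earlier result is that of Larchey-Wendling and Galmiche [18], who show that partial commutative monoids have the same logic with or without cancellativity. They analyse the counter-models generated by tableaux [16], which grow by splitting and extension steps like ours. We understand their analysis also to identify disjointness with indivisible unit under partial-determinism, and we claim neither fact as new. To our knowledge, the representation by shares, the elimination of P in the presence of C, and the full classification including cross-split are new.

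Building a bounded morphism by repairing defects one at a time is the step-by-step method of modal logic [1]. The cross-split case of Lemma 3.8 is related to Dobbertin's representation of countable conical refinement monoids by measures on Boolean algebras [7]. Our setting also has partial and non-deterministic composition, invertible worlds, and the condition (B4) for the magic wand. Without cross-split, the representing family need not be closed under intersection.

Hirsch and McLean [13] prove that the partial algebras isomorphic to families of sets under disjoint union have no finite first-order axiomatisation. Corollary 3.10 shows that their propositional separation logic nevertheless has a finite cut-free calculus. The two results are compatible because Lemma 3.8 produces a bounded morphism, which need not be an isomorphism.

Brotherston and Kanovich [2] prove that propositional validity in the heap model is undecidable, and Knudstorp [15] obtains undecidability for Boolean BI by tiling. With first-order quantifiers and points-to assertions, validity is not recursively enumerable [5]. The quantifier-free language with points-to assertions and no propositional variables has a complete axiomatisation [6]. Theorem 5.1 gives the exact complexity of the purely propositional language, which we have not seen determined elsewhere.
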